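\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\bmo}{\mathrm{bmo}}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Form boundedness of arbitrary order]{The form boundedness criterion for Schr\"odinger operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $s>0$, the operator $(-\Delta)^s+Q$ with a distributional potential $Q$ is bounded from $H^s_2(\R^n)$ to $H^{-s}_2(\R^n)$ if and only if $|(1-\Delta)^{-s/2}Q|^2\,dx$ is a trace measure for $H^s_2(\R^n)$. Maz'ya and Verbitsky obtained this for $s=1$ and $s=1/2$, and Cascante and Ortega for $0<s<1$. The criterion is a special case of our main result, which describes the pointwise multipliers from $H^s_p(\R^n)$ to $H^{-t}_q(\R^n)$ for all real $s,t$ and all $1<p,q<\infty$.
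\end{abstract}

\maketitle

\section{Introduction}

This paper determines which potentials are form bounded relative to the kinetic energy operator $(-\Delta)^s$ of any order $s>0$. That is, we find all real or complex distributions $Q$ on $\R^n$ such that
\begin{equation}\label{form}
|\langle Q,|u|^2\rangle|\le a\,\|(-\Delta)^{s/2}u\|_2^2+b\,\|u\|_2^2,\qquad u\in\D=C_0^\infty(\R^n),
\end{equation}
with some constants $a,b$. When $Q$ is real and $a<1$, this is the hypothesis under which the KLMN theorem produces a self-adjoint form sum $(-\Delta)^s+Q$. The relativistic operator corresponds to $s=1/2$, the classical one to $s=1$, and the polyharmonic ones to $s=2,3,\dots$

We treat \eqref{form} as part of a wider problem. For $s\in\R$ let $J_s=(1-\Delta)^{-s/2}$, and let $H^s_p=J_sL_p$ be the Bessel potential space, with norm $\|u\|_{s,p}=\|J_{-s}u\|_p$. We write $Q\in\Mult(H^s_p\to H^{-t}_q)$ if
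\begin{equation}\label{bil}
|\langle Q,uv\rangle|\le\beta\,\|u\|_{s,p}\|v\|_{t,q'},\qquad u,v\in\D,
\end{equation}
where $q'=q/(q-1)$. The least $\beta$ is denoted by $\|Q\|_{H^s_p\to H^{-t}_q}$. For $t=0$ this is the trace inequality $\|Qu\|_q\le\beta\|u\|_{s,p}$. It involves only $|Q|$, and explicit criteria for it are known (see Sec.~3). For $t\ne0$ the oscillation of $Q$ matters.

Maz'ya and Verbitsky reduced \eqref{form} to a trace inequality for $s=1$ in \cite{MV2}, and for $s=1/2$ in \cite{MV3}, the latter by extension to $\R^{n+1}$. Cascante and Ortega \cite{CO} proved the corresponding result for $0<s<1$ and $J_sQ\in L_2$; see \cite{CFO} for homogeneous spaces. Gala and Lemari\'e-Rieusset \cite{GL} characterized \eqref{bil} for homogeneous spaces with $p=q=2$ and $|t|<s<n/2$, a range that omits $t=s$. The case $p=q$, $t\le0$ belongs to Maz'ya and Shaposhnikova \cite{MS}. Belyaev and Shkalikov described the multipliers by uniformly local norms when $p\le q$, $s>n/p$ and $s\ge t$; see \cite{BS} and the account in \cite{Be}. To our knowledge, no criterion for \eqref{form} was available when $1<s\le n/2$, for instance for $\Delta^2+Q$ in dimension $n\ge4$.

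Our results are the following two theorems. For a compact set $e$, put
\[
\capa(e,H^s_p)=\inf\{\|u\|_{s,p}^p:\ u\in\D,\ u\ge1\text{ on }e\}.
\]

\begin{thmI}
Let $n\ge1$, $s>0$ and $Q\in\D'$. The following are equivalent.

{\rm(i)} $(-\Delta)^s+Q$ is bounded from $H^s_2$ to $H^{-s}_2$.

{\rm(ii)} Inequality \eqref{form} holds with some $a,b$.

{\rm(iii)} $Q$ is tempered, $\Phi=J_sQ\in L_{2,loc}$, and
\[
\int_{\R^n}|\Phi|^2|u|^2\,dx\le C\,\|u\|_{s,2}^2,\qquad u\in\D.
\]

{\rm(iv)} $Q$ is tempered, $\Phi=J_sQ\in L_{2,loc}$, and $\int_e|\Phi|^2dx\le C\capa(e,H^s_2)$ for all compact sets $e$.
\end{thmI}

For the general statement, define $d\ge0$, $\rho\in(1,\infty]$ and $\kappa$ by
\[
d=n\Big(\frac1p-\frac1q\Big)_+,\qquad \frac1\rho=\Big(\frac1q-\frac1p\Big)_+,\qquad \kappa=s+t-d.
\]
These numbers, like \eqref{bil}, are unchanged by the symmetry
\begin{equation}\label{sym}
(s,p,t,q)\mapsto(t,q',s,p').
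\end{equation}
For tempered $Q$ put
\[
X=\begin{cases}\|J_tQ\|_{H^s_p\to L_q},&s>d,\\ \|J_tQ\|_{\bmo},&s=d>0,\\ 0,&\text{otherwise},\end{cases}
\qquad
X^*=\begin{cases}\|J_sQ\|_{H^t_{q'}\to L_{p'}},&t>d,\\ \|J_sQ\|_{\bmo},&t=d>0,\\ 0,&\text{otherwise}.\end{cases}
\]
Here $\bmo$ is the local BMO space of \cite{Go}.

\begin{thmII}
Let $n\ge1$, $s,t\in\R$ and $1<p,q<\infty$. Every element of $\Mult(H^s_p\to H^{-t}_q)$ is tempered. If $\kappa<0$, this space is $\{0\}$. If $\kappa\ge0$, then for all tempered $Q$
\[
\|Q\|_{H^s_p\to H^{-t}_q}\sim
\begin{cases}
X+X^*,&\kappa>0,\ \max(s,t)\ge d,\\
\|Q\|_{B^{-\kappa}_{\infty,\infty}},&\kappa>0,\ \max(s,t)<d,\\
X+X^*+\|Q\|_\rho,&\kappa=0,
\end{cases}
\]
with constants depending only on $n,s,t,p,q$. In particular, if $s,t>d$, and hence for all $s,t>0$ when $q\le p$,
\begin{equation}\label{main}
\|Q\|_{H^s_p\to H^{-t}_q}\sim\|J_tQ\|_{H^s_p\to L_q}+\|J_sQ\|_{H^t_{q'}\to L_{p'}}.
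\end{equation}
\end{thmII}

The main difficulty is necessity. The form $\langle Q,uv\rangle$ contains two paraproducts, and one must show that they cannot cancel each other. We majorize $u$ by a smooth function $U$ and test $Q$ on a random sum of cut-offs adapted to the sets $\{U>2^\nu\}$. Each cut-off is constant on its level set, so it passes through the local means of $Q$ taken there. Khintchine's inequality collects the contributions of all levels, and weighted Littlewood--Paley theory converts the result into a bound for $UJ_tQ$. No extension problem or maximum principle is needed.

Several ideas are borrowed. The use of powers of potentials as Muckenhoupt weights comes from \cite{MV1,MV2}. Testing against a function that is essentially constant on a given set occurs in the work of Arcozzi, Rochberg, Sawyer and Wick on the Dirichlet space \cite{ARSW}. Lemma \ref{major}(d) is a variant of the smooth truncation theorem going back to Maz'ya and Adams \cite[Sec.~3.3]{AH}. The sufficiency proof uses Bony's decomposition \cite{Bo}.

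\medskip
\noindent{\bf Remark 1.} Formula \eqref{main} does not hold for all positive $s,t$. If $0<s<d\le s+t$, then $\Mult(H^s_p\to L_q)=\{0\}$, while every $Q\in\D$ satisfies \eqref{bil}. If $s=t=d>0$, then \eqref{main} would require $J_sQ\in L_\infty$, whereas the true condition is $J_sQ\in\bmo$.

\medskip
\noindent{\bf Remark 2.} The endpoint exponents $p,q\in\{1,\infty\}$ are not considered here.

\medskip
Both theorems are proved in Sec.~2. In Sec.~3 we derive explicit tests and treat compactness, the relative form bound, and homogeneous spaces.

\section{The criterion for multipliers}

Throughout this section $\beta=\|Q\|_{H^s_p\to H^{-t}_q}$. Implied constants are independent of $Q$ and of the test functions. Let $\I_j$, $j\ge0$, be the family of dyadic cubes of side $2^{-j}$. We write $\av_Ig$ for the mean of $g$ over $I$, and $M$ for the Hardy--Littlewood maximal operator. Put
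\[
P_j(x)=2^{jn}(1+2^j|x|)^{-2n-1},\qquad\text{so that}\quad P_j*|g|\lesssim Mg.
\]

Fix a radial $\varphi\in\D$ with $\varphi\ge0$, $\varphi=1$ for $|\xi|\le1$, and $\varphi=0$ for $|\xi|\ge2$. Let $S_j=\varphi(2^{-j}D)$ for $j\ge0$ and $S_j=0$ for $j<0$. Put
\[
\Delta_j=S_j-S_{j-1},\qquad \widetilde\Delta_j=S_{j+2}-S_{j-3}.
\]
A sequence of symbols $m_j$, $j\ge0$, is called \emph{admissible} if $m_j$ is supported where $1+|\xi|\sim2^j$ and $|\partial^\alpha m_j|\le C_\alpha2^{-j|\alpha|}$ for all $\alpha$. The kernel of $m_j(D)$ is then $O(P_j)$.

We use the following known facts. Recall that $w\in A_1$ means $Mw\le Cw$ a.e.

\smallskip
(F1) For $1<p<\infty$ and $s\in\R$,
\[
\|u\|_{s,p}\sim\Big\|\Big(\sum4^{js}|\Delta_ju|^2\Big)^{1/2}\Big\|_p.
\]
If $u_j$ has spectrum where $1+|\xi|\sim2^j$, then
\[
\Big\|\sum u_j\Big\|_{s,p}\lesssim\Big\|\Big(\sum4^{js}|u_j|^2\Big)^{1/2}\Big\|_p.
\]
Both statements hold for $p=1$ if $\|u\|_{s,1}$ means the norm of $J_{-s}u$ in the local Hardy space $h_1$, whose dual is $\bmo$ (\cite{Tr}, \cite{RS}, \cite{Go}).

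(F2) If $1<q<\infty$ and $w\in A_1$, then $M$ is bounded on $L_q(w;\ell^2)$ \cite{AJ}, and Fourier multipliers with $|\partial^\alpha m|\le C|\xi|^{-|\alpha|}$, $|\alpha|\le n$, are bounded on $L_q(w)$ \cite{KW}. The bounds depend on $w$ only through its $A_1$ constant.

(F3) If $0<\theta<1$ and $Mg<\infty$ a.e., then $(Mg)^\theta\in A_1$, with a constant depending only on $n$ and $\theta$ \cite{CR}.

\smallskip
Suppose $\beta<\infty$. Take a partition of unity $\eta(\cdot-m)$, $m\in\Z^n$, with $\eta\in\D$, and let $\tilde\eta\in\D$ equal $1$ on the support of $\eta$. Applying \eqref{bil} to $u=\tilde\eta(\cdot-m)$ and $v=\eta(\cdot-m)\psi$ and summing in $m$, we see that $\psi\mapsto\langle Q,\psi\rangle$ is continuous in the topology of the Schwartz space $\Sc$. So $Q$ is tempered, and \eqref{bil} extends to $u,v\in\Sc$. From now on $Q\in\Sc'$, and we put
\[
\Phi=J_tQ,\qquad Y=\Big\|\sup_{j\ge0}2^{-j\kappa}|S_jQ|\Big\|_\rho.
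\]

\begin{lemma}\label{diag}
For all $s,t\in\R$ and $1<p,q<\infty$ we have $Y\lesssim\beta$.
\end{lemma}

\begin{proof}
Let $\hat\vartheta(\xi)=\varphi(\xi/2)$ and $\Theta_j(x)=2^{jn}\vartheta(2^jx)^2$. For $I\in\I_j$ choose $x_I\in\bar I$ where $|\Theta_j*Q|$ attains its maximum over $\bar I$, and put
\[
\gamma_I=2^{-j\kappa}|\Theta_j*Q(x_I)|,\qquad\Gamma=\sup_I\gamma_I\chi_I.
\]
The Fourier transform of $\vartheta^2$ is positive on the support of $\varphi$. Hence $|S_jQ|\lesssim P_j*|\Theta_j*Q|\lesssim2^{j\kappa}M\Gamma$, and it suffices to prove $\|\Gamma\|_\rho\lesssim\beta$.

Fix $\omega\in\R^n$ with $|\omega|=5$, and put
\[
u_I^\pm(y)=\vartheta(2^j(x_I-y))\,e^{\pm i2^j\omega\cdot y},\qquad I\in\I_j.
\]
These functions have spectrum in $2^j\le|\xi|\le9\cdot2^j$. They satisfy $|u_I^\pm|\lesssim P_j*\chi_I$ and $|\langle Q,u_I^+u_I^-\rangle|=2^{j\kappa}\gamma_I|I|$. If $p\le q$, then \eqref{bil} and (F1) give
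\[
2^{j\kappa}\gamma_I|I|\lesssim\beta\,2^{j(s+t)}|I|^{1/p+1/q'}.
\]
This says that $\gamma_I\lesssim\beta$, as required.

Let $q<p$, so that $\kappa=s+t$ and $1/\rho+1/p+1/q'=1$. By monotone convergence we may define $\Gamma$ using only a finite family of cubes. Let $\mathcal G$ consist of the cubes of this family that, for some $\nu\in\Z$, are maximal among those with $\gamma_I>2^\nu$. For two distinct nested cubes of $\mathcal G$, the values $\gamma_I$ lie in different intervals $(2^\nu,2^{\nu+1}]$. Also $\Gamma\le2\sup_{\mathcal G}\gamma_I\chi_I$. Therefore
\begin{equation}\label{stop}
\sum_{I\in\mathcal G}\gamma_I^a\chi_I\sim\Gamma^a\qquad\text{for each fixed }a>0.
\end{equation}
Take independent random signs $\epsilon_I$, and unimodular $z_I$ with $z_I\langle Q,u_I^+u_I^-\rangle\ge0$. With $j$ denoting the generation of $I$, put
\[
u=\sum_{\mathcal G}\epsilon_I2^{-js}\gamma_I^{\rho/p}u_I^+,\qquad
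v=\sum_{\mathcal G}\epsilon_Iz_I2^{-jt}\gamma_I^{\rho/q'}u_I^-.
\]
By (F1), (F2) and \eqref{stop}, we have $\|u\|_{s,p}\lesssim\|\Gamma\|_\rho^{\rho/p}$ and $\|v\|_{t,q'}\lesssim\|\Gamma\|_\rho^{\rho/q'}$ for every choice of signs. Thus
\[
\|\Gamma\|_\rho^\rho\sim\sum_{\mathcal G}\gamma_I^\rho|I|=\mathbb E\langle Q,uv\rangle\lesssim\beta\,\|\Gamma\|_\rho^{\rho-1}.\qedhere
\]
\end{proof}

We next construct the majorant. It has to serve both as a weight and as a source of test functions.

\begin{lemma}\label{major}
Let $s>d$ and $u\in\Sc$, $u\ne0$. There are positive functions $V_0\le V_1\le\cdots$ with limit $V$, and a bounded $C^\infty$ function $U$ that tends to $0$ at infinity, with the following properties.

{\rm(a)} $V_j$ is constant on each $I\in\I_j$, and $V_j(x)\lesssim(1+2^j|x-y|)^nV_j(y)$ for all $x,y$.

{\rm(b)} $\av_IV^q\lesssim V_j(x)^q$ for $x\in I\in\I_j$.

{\rm(c)} $\sum_j|\Delta_ju|\lesssim V$ and $U\sim V$.

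{\rm(d)} If $T\in C^\infty(0,\infty)$ and $|T^{(i)}(\tau)|\le C_i\tau^{1-i}$ for all $i\ge0$, then $\|T(U)\|_{s,p}\lesssim\|u\|_{s,p}$. The constant depends on $T$ only through the $C_i$.
\end{lemma}

\begin{proof}
Since $s>d$, we can fix $1<p_0<r<p$ with
\[
\sigma:=n(1/p_0-1/q)_+<s.
\]
Let $f=J_{-s}u$ and $F=(M|f|^r)^{1/r}$. Then $\|F\|_p\lesssim\|u\|_{s,p}$. By (F3), for every cube $R$,
\begin{equation}\label{A1}
(\av_RF^{p_0})^{1/p_0}\lesssim a_R:=\operatorname*{ess\,inf}_RF.
\end{equation}
Define
\[
F_j=\sum_{I\in\I_j}a_I\chi_I,\qquad V_j=\sum_{i=0}^j2^{-is}F_i.
\]
Then $0<F_0\le F_1\le\dots\le F$ a.e. If $I,I'\subset R$, then \eqref{A1} gives $a_I\le\av_IF\lesssim(|R|/|I|)\,a_{I'}$. Consequently
\begin{equation}\label{mod}
F_j(x)\lesssim(1+2^j|x-y|)^nF_j(y),\qquad F_{j+1}\lesssim F_j.
\end{equation}
This proves (a), and it also gives $V_{j+1}\lesssim V_j$.

Let $I\in\I_j$ and $i>j$. By \eqref{A1},
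\[
\av_IF_i^{p_0}\lesssim a_I^{p_0},\qquad\sup_IF_i\lesssim2^{(i-j)n/p_0}a_I.
\]
Hence $(\av_IF_i^q)^{1/q}\lesssim2^{(i-j)\sigma}a_I$. By Minkowski's inequality, for $x\in I$,
\[
(\av_IV^q)^{1/q}\le V_j(x)+C\sum_{i>j}2^{-is}2^{(i-j)\sigma}a_I\lesssim V_j(x).
\]
This is (b).

For $x,x'\in I\in\I_j$ we have
\[
|\Delta_ju(x)|\lesssim2^{-js}P_j*|f|(x)\lesssim2^{-js}Mf(x')\le2^{-js}F(x').
\]
So $|\Delta_ju|\lesssim2^{-js}F_j$, which gives the first part of (c).

To construct $U$, let $\delta_0=F_0$ and $\delta_j=F_j-F_{j-1}$ for $j\ge1$. These functions are nonnegative, and $\sum\delta_j\le F$ a.e. Fix $\phi\in\D$ with $\phi\ge\chi_{[-1,1]^n}$, and put
\[
b_j=2^{-js}\,\big(2^{jn}\phi(2^j\cdot)\big)*\delta_j,\qquad U_j=b_0+\dots+b_j.
\]
Since $\delta_j$ is constant on the cubes of $\I_j$, we have $b_j\ge2^{-js}\delta_j$. Since $\delta_j\le F_j$, \eqref{mod} gives
\begin{equation}\label{bj}
|\partial^\alpha b_j|\lesssim2^{j(|\alpha|-s)}\min(M\delta_j,F_j).
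\end{equation}
Moreover,
\[
V_j=\sum_{k\le j}\delta_k\sum_{i=k}^j2^{-is}\lesssim\sum_{k\le j}2^{-ks}\delta_k\le U_j.
\]
Thus
\begin{equation}\label{Uj}
U_j\sim V_j,\qquad|\partial^\alpha U_j|\lesssim2^{j|\alpha|}V_j.
\end{equation}
Because $0\ne f\in\Sc$, the function $F$ lies between two positive multiples of $(1+|x|)^{-n/r}$. Hence $F_j\le C_uF_0$ for all $j$, and there is an index $J$, depending on $u$, such that $V-V_J\le V_0$. We set $U=U_J$. Then $U\sim V$ with constants independent of $u$, and $U$ is smooth, bounded, and tends to $0$ at infinity.

It remains to prove (d). Write $T(U)=\sum_{j=0}^Jh_j$, where $h_0=T(U_0)$ and
\[
h_j=T(U_j)-T(U_{j-1})=b_j\int_0^1T'(U_{j-1}+\tau b_j)\,d\tau,\qquad j\ge1.
\]
By \eqref{Uj}, the function $W=U_{j-1}+\tau b_j$ satisfies $W\sim V_j$ and $|\partial^\alpha W|\lesssim2^{j|\alpha|}V_j$. The chain rule then gives $|\partial^\alpha(T'(W))|\lesssim2^{j|\alpha|}$. Together with \eqref{bj} this yields
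\[
|\partial^\alpha h_j|\lesssim2^{j(|\alpha|-s)}M\delta_j.
\]
The same bound holds for $j=0$, by the chain rule and the equality $V_0=\delta_0$.

Fix an integer $N>s/2$. We use $|\Delta_ih_j|\lesssim Mh_j$ for $i\le j$, and $|\Delta_ih_j|\lesssim2^{-2Ni}M((-\Delta)^Nh_j)$ for $i>j$. This gives
\[
2^{is}|\Delta_ih_j|\lesssim2^{-\varepsilon|i-j|}M(M\delta_j),\qquad\varepsilon=\min(s,2N-s)>0.
\]
By (F1), Young's inequality for sequences, and (F2),
\[
\|T(U)\|_{s,p}\lesssim\Big\|\Big(\sum\delta_j^2\Big)^{1/2}\Big\|_p\le\|F\|_p\lesssim\|u\|_{s,p}.\qedhere
\]
\end{proof}

The weight $V^q$ may be integrable, so it need not be a Muckenhoupt weight. The estimates we need hold nevertheless.

\begin{lemma}\label{weight}
Let $V$ be as in Lemma \ref{major}, or let $V=1$. Let $(m_j)$ be admissible. Then, uniformly in $K$,
\begin{align}
\Big\|V\Big(\sum|m_j(D)g|^2\Big)^{1/2}\Big\|_q&\lesssim\|Vg\|_q,\label{w1}\\
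\Big\|V\sum_{j\le K}m_j(D)g_j\Big\|_q&\lesssim\Big\|V\Big(\sum|g_j|^2\Big)^{1/2}\Big\|_q,\label{w2}\\
\Big\|V\Big(\sum|P_j*g_j|^2\Big)^{1/2}\Big\|_q&\lesssim\Big\|V\Big(\sum|g_j|^2\Big)^{1/2}\Big\|_q.\label{w3}
\end{align}
\end{lemma}

\begin{proof}
We may assume that all sums are finite. First replace $V^q$ by an $A_1$ weight, which covers the case $V=1$. The symbols $m_\epsilon=\sum\epsilon_jm_j$, with $\epsilon_j=\pm1$, satisfy the condition in (F2) uniformly. So \eqref{w1} follows from Khintchine's inequality. The same is true of \eqref{w2}, because
\[
\sum m_j(D)g_j=\mathbb E\,m_\epsilon(D)\sum\epsilon_kg_k.
\]
Inequality \eqref{w3} follows from the maximal inequality in (F2).

Now let $w=(V/V_0)^q\ge1$. Let $R$ be a cube with side in $(2^{-j-1},2^{-j}]$, $j\ge0$. By Lemma \ref{major}(a),(b), we have $\av_Rw\lesssim(V_j(x)/V_0(x))^q\le w(x)$ for $x\in R$. For larger cubes, (b) with $j=0$ gives $\av_Rw\lesssim1$. So $w\in A_1$ with a uniform constant.

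Each of the three inequalities concerns a convolution operator $\mathcal T$ between scalar or $\ell^2$-valued functions. We have just seen that $\mathcal T$ is bounded on $L_q(w)$. Its kernel has norm $O(\sum_jP_j(x))=O(|x|^{-2n-1})$ for $|x|\ge1$. Let $I\in\I_0$. Since $V_0$ is comparable to a constant on $3I$,
\[
\|V\mathcal T(g\chi_{3I})\|_{L_q(I)}\lesssim\|Vg\|_{L_q(3I)}.
\]
For the remaining part of $g$, the kernel bound and Lemma \ref{major}(a),(b) give
\begin{align*}
\|V\mathcal T(g\chi_{\R^n\setminus3I})\|_{L_q(I)}
&\lesssim\sum_{I'\in\I_0}\frac{V_0|_I\;\|g\|_{L_1(I')}}{(1+\operatorname{dist}(I,I'))^{2n+1}}\\
&\lesssim\sum_{I'\in\I_0}\frac{\|Vg\|_{L_q(I')}}{(1+\operatorname{dist}(I,I'))^{n+1}}.
\end{align*}
Take the $\ell^q$ norm over $I\in\I_0$ and apply Young's inequality.
\end{proof}

We now introduce local means. Choose $k_0\in\D$, supported in the open unit ball, with $\hat k_0\ne0$ for $|\xi|\le2$. Fix an integer $N>|t|/2$. Let $k=(-\Delta)^Nk_0$ and $k_j(x)=2^{jn}k(2^jx)$ for $j\ge1$. The symbols
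\[
(1+|\xi|^2)^{t/2}\sum_j\epsilon_j2^{-jt}\hat k_j(\xi),\qquad\epsilon_j=\pm1,
\]
satisfy the condition in (F2) uniformly, because $\hat k\in\Sc$ vanishes to order $2N$ at the origin. By Khintchine's inequality,
\[
\Big\|\Big(\sum4^{-jt}|k_j*G|^2\Big)^{1/2}\Big\|_q\lesssim\|G\|_{-t,q},\qquad G\in H^{-t}_q.
\]
Taking $G=\eta Q$, we obtain
\begin{equation}\label{test}
\Big\|\Big(\sum_j4^{-jt}|k_j*(\eta Q)|^2\Big)^{1/2}\Big\|_q\lesssim\beta\,\|\eta\|_{s,p},\qquad\eta\in\D.
\end{equation}
Also, $\hat k_j$ does not vanish on the support of the symbol of $\Delta_j$. Dividing by it, we find an admissible sequence $(m_j)$ such that
\begin{equation}\label{repr}
\Delta_j\Phi=m_j(D)g_j,\qquad\text{where}\quad g_j=2^{-jt}k_j*Q.
\end{equation}

The next lemma is the central step.

\begin{lemma}\label{nec}
If $s>d$ and $t\in\R$, then $\|\Phi\|_{H^s_p\to L_q}\lesssim\beta$.
\end{lemma}

\begin{proof}
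Assume $\beta<\infty$. Fix $u\in\D$, $u\ne0$, and apply Lemma \ref{major}. Let $\zeta\in C^\infty(\R)$ satisfy $0\le\zeta\le1$, with $\zeta=0$ on $(-\infty,1/2]$ and $\zeta=1$ on $[1,\infty)$. Put
\[
\eta_\nu=2^\nu\zeta(2^{-\nu}U)\in\D,\qquad\nu\in\Z.
\]
Any finite sum $T(\tau)=\sum\epsilon_\nu2^\nu\zeta(2^{-\nu}\tau)$ with $\epsilon_\nu=\pm1$ satisfies the hypothesis of Lemma \ref{major}(d), with constants $C_i$ depending only on $\zeta$. Hence
\[
\Big\|\sum\epsilon_\nu\eta_\nu\Big\|_{s,p}\lesssim\|u\|_{s,p}.
\]
Insert $\eta=\sum\epsilon_\nu\eta_\nu$ into \eqref{test}, raise to the power $q$, and average over the signs. Khintchine's inequality for $\ell^2$-valued coefficients and monotone convergence give
\begin{equation}\label{levels}
\Big\|\Big(\sum_j\sum_{\nu\in\Z}4^{-jt}|k_j*(\eta_\nu Q)|^2\Big)^{1/2}\Big\|_q\lesssim\beta\,\|u\|_{s,p}.
\end{equation}

By Lemma \ref{major}(a),(c), there is a uniform $c_0>0$ such that $U\ge c_0V_j(x)$ on the ball $B_{2^{-j}}(x)$. Given $j$ and $x$, choose $\nu$ with $2^\nu\le c_0V_j(x)<2^{\nu+1}$. Then $\eta_\nu=2^\nu$ on that ball, which contains the support of $k_j(x-\cdot)$. Therefore
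\[
2^{-jt}k_j*(\eta_\nu Q)(x)=2^\nu g_j(x).
\]
Keeping only this $\nu$ in \eqref{levels}, for each $j$ and $x$, we get
\begin{equation}\label{key}
\Big\|\Big(\sum_j|V_jg_j|^2\Big)^{1/2}\Big\|_q\lesssim\beta\,\|u\|_{s,p}.
\end{equation}

It remains to pass from $V_j$ to $V$. By Lemma \ref{major}(b) and Chebyshev's inequality, each $I\in\I_j$ has a subset $E_I$ with $|E_I|\ge|I|/2$ on which $V\lesssim V_j$. Put
\[
\tilde g_j=\sum_{I\in\I_j}(\av_I|g_j|)\,\chi_{E_I}.
\]
Then $V\tilde g_j\lesssim M(V_jg_j)$. Since $P_j(x-\cdot)$ is comparable to a constant on each $I\in\I_j$, \eqref{repr} gives
\[
|\Delta_j\Phi|\lesssim P_j*|g_j|\lesssim P_j*\tilde g_j.
\]
Write $S_K\Phi=\sum_{j\le K}\widetilde\Delta_j\Delta_j\Phi$. Applying \eqref{w2}, \eqref{w3}, (F2) and \eqref{key} in turn, we obtain
\begin{align*}
\|VS_K\Phi\|_q&\lesssim\Big\|V\Big(\sum|\Delta_j\Phi|^2\Big)^{1/2}\Big\|_q\lesssim\Big\|V\Big(\sum\tilde g_j^2\Big)^{1/2}\Big\|_q\\
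&\lesssim\Big\|\Big(\sum|M(V_jg_j)|^2\Big)^{1/2}\Big\|_q\lesssim\beta\,\|u\|_{s,p}.
\end{align*}
Now $S_K\Phi\to\Phi$ in $\Sc'$, and $V$ is bounded away from zero on compact sets. By weak compactness, $\Phi\in L_{q,loc}$ and $\|V\Phi\|_q\lesssim\beta\|u\|_{s,p}$. Since $|u|\lesssim V$, the lemma follows.
\end{proof}

\begin{lemma}\label{crit}
If $s=d>0$ and $t\in\R$, then $\|\Phi\|_{\bmo}\lesssim\beta$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a ball of radius $2^{-l}$, $l\ge0$. By scaling, there is $\eta\in\D$ with $\eta=1$ on $3\Omega$ and
\[
\|\eta\|_{s,p}\lesssim2^{l(s-n/p)}\sim|\Omega|^{1/q}.
\]
For $j\ge l$ we have $k_j*(\eta Q)=k_j*Q$ on $2\Omega$. So \eqref{test} gives
\begin{equation}\label{carl}
\Big\|\Big(\sum_{j\ge l}|g_j|^2\Big)^{1/2}\Big\|_{L_q(2\Omega)}\lesssim\beta\,|\Omega|^{1/q}.
\end{equation}
In particular, the mean of $|g_j|$ over any ball of radius $2^{-j}$ is $O(\beta)$. By \eqref{repr}, it follows that $|\Delta_j\Phi|\lesssim\beta$ and $|\nabla\Delta_j\Phi|\lesssim2^j\beta$. Hence $|S_0\Phi|\lesssim\beta$, and the oscillation of $S_l\Phi$ on $\Omega$ is $O(\beta)$.

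For $K>l$ write
\[
S_K\Phi-S_l\Phi=\sum_{l<j\le K}m_j(D)(g_j\chi_{2\Omega})+\sum_{l<j\le K}m_j(D)(g_j\chi_{\R^n\setminus2\Omega}).
\]
The first sum has $L_q$ norm $O(\beta|\Omega|^{1/q})$, by \eqref{carl} and \eqref{w2} with $V=1$. On $\Omega$, the $j$th term of the second sum is $O(\beta2^{-(j-l)(n+1)})$, by the decay of $P_j$. Letting $K\to\infty$, we get
\[
\|\Phi-S_l\Phi\|_{L_q(\Omega)}\lesssim\beta|\Omega|^{1/q}.
\]
Thus the mean oscillation of $\Phi$ on balls of radius at most $1$, and the mean of $|\Phi|$ on balls of radius $1$, are $O(\beta)$.
\end{proof}

Before combining the lemmas, we record the meaning of $Y$. If $\kappa<0$ and $Y<\infty$, then $\|S_jQ\|_\rho\to0$, so $Q=0$. If $\kappa=0$, then $Y\sim\|Q\|_\rho$, by the maximal theorem and weak compactness. If $\kappa>0$, summing a geometric series gives
\begin{equation}\label{Y}
Y\sim\Big\|\sup_j2^{-j\kappa}|\Delta_jQ|\Big\|_\rho.
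\end{equation}

\begin{theorem}\label{all}
For all $s,t\in\R$, $1<p,q<\infty$ and $Q\in\Sc'$,
\[
\|Q\|_{H^s_p\to H^{-t}_q}\sim X+X^*+Y.
\]
\end{theorem}

\begin{proof}
Lemmas \ref{diag}, \ref{nec} and \ref{crit}, together with the symmetry \eqref{sym}, give $X+X^*+Y\lesssim\beta$.

For the converse, assume that $X+X^*+Y<\infty$. First let $s=d=0$. If $t>0$, then $X^*=\beta$. If $t=0$, then $\beta\le\|Q\|_\rho\lesssim Y$ by H\"older's inequality. If $t<0$, then $Q=0$. The case $t=d=0$ is symmetric, so we exclude both cases from now on.

For $u,v\in\D$ we have, with convergence in $\Sc$,
\[
uv=\sum_{j\ge3}S_{j-3}u\,\Delta_jv+\sum_{j\ge3}\Delta_ju\,S_{j-3}v+\sum_{|i-j|\le2}\Delta_iu\,\Delta_jv=:\Pi_1+\Pi_2+\Pi_3.
\]
Put $\tilde p=\max(p,q)$. Then $1/\rho+1/\tilde p+1/q'=1$, and $\|u\|_{s-d,\tilde p}\lesssim\|u\|_{s,p}$ by the Sobolev imbedding. Inspecting spectra, we have
\[
\langle Q,\Pi_3\rangle=\sum_{|i-j|\le2}\int S_{j+4}Q\,\Delta_iu\,\Delta_jv\,dx.
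\]
Since $\kappa=(s-d)+t$, the Cauchy--Schwarz and H\"older inequalities and (F1) give
\[
|\langle Q,\Pi_3\rangle|\lesssim Y\,\|u\|_{s-d,\tilde p}\|v\|_{t,q'}\lesssim Y\,\|u\|_{s,p}\|v\|_{t,q'}.
\]
By symmetry, it remains to estimate
\begin{equation}\label{Pi}
\langle Q,\Pi_1\rangle=\sum_{j\ge3}\int\widetilde\Delta_jQ\,S_{j-3}u\,\Delta_jv\,dx.
\end{equation}

\emph{Case $s<d$.} By Young's inequality for sequences,
\[
\sum4^{j(s-d)}|S_{j-3}u|^2\lesssim\sum4^{j(s-d)}|\Delta_ju|^2
\]
pointwise. So \eqref{Pi} is estimated in the same way as $\langle Q,\Pi_3\rangle$.

\emph{Case $s=d>0$.} By (F1) with exponent $1$,
\begin{align*}
|\langle Q,\Pi_1\rangle|&=|\langle\Phi,J_{-t}\Pi_1\rangle|\lesssim X\,\Big\|\Big(\sum4^{jt}|S_{j-3}u\,\Delta_jv|^2\Big)^{1/2}\Big\|_1\\
&\lesssim X\,\|Mu\|_q\|v\|_{t,q'}\lesssim X\,\|u\|_{s,p}\|v\|_{t,q'}.
\end{align*}

\emph{Case $s>d$.} Let $V$ and $U$ be given by Lemma \ref{major}. We have $|S_{j-3}u|\lesssim V$, and $\widetilde\Delta_jQ=2^{jt}\tilde m_j(D)\Phi$ for an admissible sequence $(\tilde m_j)$. By \eqref{Pi}, (F1) and \eqref{w1},
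\[
|\langle Q,\Pi_1\rangle|\lesssim\Big\|V\Big(\sum|\tilde m_j(D)\Phi|^2\Big)^{1/2}\Big\|_q\|v\|_{t,q'}\lesssim\|U\Phi\|_q\|v\|_{t,q'}.
\]
With $\zeta$ as in Lemma \ref{nec}, the functions $U\zeta(U/\varepsilon)$ belong to $\D$ and tend to $U$ pointwise as $\varepsilon\to0$. By Lemma \ref{major}(d), their $H^s_p$ norms are $O(\|u\|_{s,p})$. Fatou's lemma gives $\|U\Phi\|_q\lesssim X\|u\|_{s,p}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem II]
The cases $\kappa\le0$ follow from Theorem \ref{all} and the remarks preceding it. Let $\kappa>0$. By \eqref{sym} we may assume $s\ge t$, and then $s>0$.

If $s<d$, then $X=X^*=0$ and $\rho=\infty$, and \eqref{Y} is the norm of $B^{-\kappa}_{\infty,\infty}$. If $s\ge d$, we must check that $Y\lesssim X$. For $s=d$ we have $\kappa=t$, $\rho=\infty$ and $\|\Delta_jQ\|_\infty\lesssim2^{jt}\|\Phi\|_{\bmo}$, so \eqref{Y} applies. For $s>d$, Lemma \ref{diag}, applied to $\Phi$ with $t$ replaced by $0$, gives
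\[
\Big\|\sup_j2^{-j(s-d)}|S_j\Phi|\Big\|_\rho\lesssim X.
\]
Since $|\Delta_jQ|=|\Delta_jJ_{-t}S_{j+1}\Phi|\lesssim2^{jt}M(S_{j+1}\Phi)$, the bound $Y\lesssim X$ follows from \eqref{Y} and the maximal theorem.
\end{proof}

\begin{proof}[Proof of Theorem I]
The operator $(-\Delta)^s$ is bounded from $H^s_2$ to $H^{-s}_2$. So, by polarization, each of (i) and (ii) is equivalent to $Q\in\Mult(H^s_2\to H^{-s}_2)$. By \eqref{main} with $p=q=2$ and $t=s$, this is equivalent to (iii). The equivalence of (iii) and (iv) is the capacitary criterion recalled at the beginning of Sec.~3.
\end{proof}

\section{Some consequences of the criterion}

Let $s>0$ and let $\mu$ be a nonnegative measure. For $q=p$, the inequality $\|u\|_{L_q(\mu)}\le C\|u\|_{s,p}$ holds if and only if $\mu(e)^{1/q}\le C'\capa(e,H^s_p)^{1/p}$ for all compact $e$. For $q>p$, the same is true with $e$ ranging only over closed balls of radius at most $1$ (see \cite[Sec.~7.2]{AH} and \cite{MS}). Substituting these criteria into \eqref{main} gives the following tests.

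\begin{corollary}
Let $1<p\le q<\infty$ and $s,t>d$. A tempered distribution $Q$ belongs to $\Mult(H^s_p\to H^{-t}_q)$ if and only if $J_tQ\in L_{q,loc}$, $J_sQ\in L_{p',loc}$, and
\[
\|J_tQ\|_{L_q(e)}\le C\capa(e,H^s_p)^{1/p},\qquad\|J_sQ\|_{L_{p'}(e)}\le C\capa(e,H^t_{q'})^{1/q'}
\]
for all compact sets $e$. If $p<q$, it is enough to test balls of radius at most $1$.
\end{corollary}

For $q<p$, one can substitute instead the criteria in terms of Wolff potentials from \cite{COV}.

We return to the operator $(-\Delta)^s+Q$. The norm equivalence in \eqref{main} carries several related properties of $Q$ over to $J_sQ$.

\begin{corollary}
Let $s>0$ and $Q\in\Sc'$. Multiplication by $Q$ is compact from $H^s_2$ to $H^{-s}_2$ if and only if multiplication by $J_sQ$ is compact from $H^s_2$ to $L_2$.
\end{corollary}

\begin{proof}
Let $t=s$ or $t=0$. We claim that the compact elements of $\Mult(H^s_2\to H^{-t}_2)$ form the closure of $\Sc$. Elements of $\Sc$ are compact by Rellich's theorem. Conversely, let $G$ be a compact multiplier. Dilated cut-off operators and small translations converge strongly to the identity, as do their adjoints. So $G$ is a norm limit of its cut-offs, and each cut-off is a norm limit of its mollifications, which lie in $\D$. This proves the claim. By Theorem II, $J_s$ is an isomorphism between the two multiplier spaces, and it maps $\Sc$ onto $\Sc$.
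\end{proof}

For $\lambda>0$ put $\Lambda_\lambda=(\lambda^2-\Delta)^{s/2}$. Let $X_\lambda$ and $\beta_\lambda$ be the least constants in
\[
\|u\,\Lambda_\lambda^{-1}Q\|_2\le X_\lambda\|\Lambda_\lambda u\|_2,\qquad|\langle Q,|u|^2\rangle|\le\beta_\lambda\|\Lambda_\lambda u\|_2^2,\qquad u\in\D.
\]

\begin{corollary}
Let $s>0$, and let $Q$ satisfy \eqref{form}.

{\rm(i)} The infimum of the possible constants $a$ in \eqref{form} is comparable to $\limsup_{\lambda\to\infty}X_\lambda$, with constants depending only on $n$ and $s$. In particular, $Q$ is infinitesimally form bounded if and only if $X_\lambda\to0$ as $\lambda\to\infty$.

{\rm(ii)} Let $s<n/2$. Then \eqref{form} holds with $b=0$ and some $a$ if and only if $Q=(-\Delta)^{s/2}\Psi$, where $\Psi\in L_{2,loc}$ satisfies
\begin{equation}\label{hom}
\|\Psi u\|_2\le C\,\|(-\Delta)^{s/2}u\|_2,\qquad u\in\D.
\end{equation}
\end{corollary}

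\begin{proof}
Applying \eqref{main} to $\lambda^{-2s}Q(\cdot/\lambda)$ shows that $\beta_\lambda\sim X_\lambda$ uniformly in $\lambda$. By Plancherel's theorem, the infimum in (i) equals $\lim_{\lambda\to\infty}\beta_\lambda$. This proves (i). Likewise, \eqref{form} holds with $b=0$ if and only if $\sup_\lambda X_\lambda<\infty$.

Suppose $Q=(-\Delta)^{s/2}\Psi$ with \eqref{hom}. By \cite[Ch.~V, Sec.~3.2, Lemma~2]{St} and scaling, $\Lambda_\lambda^{-1}(-\Delta)^{s/2}$ is convolution with a measure whose total variation is finite and independent of $\lambda$. Since \eqref{hom} is invariant under translations of $\Psi$, Minkowski's inequality gives $\sup X_\lambda<\infty$.

Conversely, suppose $\sup X_\lambda<\infty$. The functions $\Lambda_\lambda^{-1}Q$, $\lambda\le1$, have uniformly bounded $L_2$ norms on unit balls. Let $\Psi$ be a weak limit in $L_{2,loc}$ along a sequence $\lambda\to0$. It satisfies \eqref{hom}. For $\psi\in\D$, we have $\Lambda_\lambda\psi\to(-\Delta)^{s/2}\psi$ uniformly. A dyadic decomposition of the symbol also gives $|\Lambda_\lambda\psi(x)|\le C_\psi(1+|x|)^{-n-s}$ for $\lambda\le1$. We may therefore pass to the limit in
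\[
\langle Q,\psi\rangle=\int\Lambda_\lambda^{-1}Q\cdot\Lambda_\lambda\psi\,dx,
\]
which yields $Q=(-\Delta)^{s/2}\Psi$.
\end{proof}

\begin{thebibliography}{ARSW}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem[AJ]{AJ} K. F. Andersen and R. T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. 69 (1980), 19--31.

\bibitem[ARSW]{ARSW} N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick, \emph{Bilinear forms on the Dirichlet space}, Anal. PDE 3 (2010), 21--47.

\bibitem[Be]{Be} A. A. Belyaev, \emph{Multipliers in the Bessel potential spaces with positive smoothness indices: bilateral continuous embeddings and their exact character}, arXiv:2212.03428.

\bibitem[BS]{BS} A. A. Belyaev and A. A. Shkalikov, \emph{Multipliers in Bessel potential spaces with smoothness indices of different sign}, St. Petersburg Math. J. 30 (2019), 203--218.

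\bibitem[Bo]{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem[CFO]{CFO} C. Cascante, J. F\`abrega and J. M. Ortega, \emph{Bilinear forms on homogeneous Sobolev spaces}, J. Math. Anal. Appl. 457 (2018).

\bibitem[CO]{CO} C. Cascante and J. M. Ortega, \emph{Bilinear forms on non-homogeneous Sobolev spaces}, Forum Math. 32 (2020), 995--1026.

\bibitem[COV]{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, \emph{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J. 53 (2004), 845--882.

\bibitem[CR]{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem[GL]{GL} S. Gala and P. G. Lemari\'e-Rieusset, \emph{Multipliers between Sobolev spaces and fractional differentiation}, J. Math. Anal. Appl. 322 (2006), 1030--1054.

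\bibitem[Go]{Go} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. 46 (1979), 27--42.

\bibitem[KW]{KW} D. S. Kurtz and R. L. Wheeden, \emph{Results on weighted norm inequalities for multipliers}, Trans. Amer. Math. Soc. 255 (1979), 343--362.

\bibitem[MS]{MS} V. G. Maz'ya and T. O. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.

\bibitem[MV1]{MV1} V. G. Maz'ya and I. E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995), 81--115.

\bibitem[MV2]{MV2} V. G. Maz'ya and I. E. Verbitsky, \emph{The Schr\"odinger operator on the energy space: boundedness and compactness criteria}, Acta Math. 188 (2002), 263--302.

\bibitem[MV3]{MV3} V. G. Maz'ya and I. E. Verbitsky, \emph{The form boundedness criterion for the relativistic Schr\"odinger operator}, Ann. Inst. Fourier 54 (2004), 317--339.

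\bibitem[RS]{RS} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem[Tr]{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
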